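\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[british]{babel}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\N}{\mathbb{N}}

\title{Packing heavy tetrahedrons by matching twice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $t\in(0,1)$ and $n\in4\N$, and give the edges of $K_n$ weights in $[0,1]$. We show that if every weighted degree exceeds $\frac{1+3t}{4}n-1$, then the vertices can be partitioned into copies of $K_4$, each of weight more than $6t$. The bound is sharp for every $n$ and $t$. This strengthens an asymptotic theorem of Sun, Wei and Yang. The proof takes about a page, and the only result it relies on is Tutte's theorem on perfect matchings.
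\end{abstract}

\section{Introduction}

A \textit{$K_r$-factor} of a graph is a family of $r$-cliques whose vertex sets partition the vertex set of the graph. For $r=2$ this is a perfect matching, and Tutte~\cite{Tutte} characterised the graphs that have one. The minimum degree that forces a $K_r$-factor was found by Corr\'adi and Hajnal~\cite{CH} for $r=3$, and by Hajnal and Szemer\'edi in general.

\begin{theorem}[Hajnal--Szemer\'edi theorem~\cite{HS}]\label{thm:HS}
If $r$ divides $n$, then every graph with $n$ vertices and minimum degree at least $(1-\frac1r)n$ has a $K_r$-factor.
\end{theorem}

This paper concerns the analogous question for graphs with weighted edges, where every clique of the factor is required to have large weight.

\subsection{Weighted Hajnal--Szemer\'edi}

A \textit{weighted complete graph} $G=(V,E,w)$ is a complete graph with a function $w:E\to[0,1]$. The \textit{weighted degree} of a vertex $v$ is $d^w(v):=\sum_{u\ne v}w(uv)$, and $\delta^w(G)$ is the least weighted degree. A copy of $K_r$ is \textit{$t$-heavy} if the weights of its edges add up to more than $\binom r2t$, and a $K_r$-factor is $t$-heavy if all its members are. Balogh, Kemkes, Lee and Young predicted the following analogue of Theorem~\ref{thm:HS}.

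\begin{conjecture}[\cite{BKLY}]\label{conj}
Fix $r\ge2$, $t\in(0,1)$ and $\mu>0$. If $n\in r\N$ is large enough, then every $n$-vertex weighted complete graph $G$ with $\delta^w(G)\ge\left(\frac1r+(1-\frac1r)t+\mu\right)n$ has a $t$-heavy $K_r$-factor.
\end{conjecture}

The constant comes from a construction in~\cite{BKLY}. Fix a set $W$ of $\frac nr-1$ vertices, and give weight $1$ to the edges meeting $W$ and weight $t$ to the others. The minimum weighted degree is $\left(\frac1r+(1-\frac1r)t\right)n-1$. Every $K_r$-factor has a member that misses $W$, and this member is not $t$-heavy.

Conjecture~\ref{conj} was proved in~\cite{BKLY} for $r=2$, and for all $r$ when $t$ is small in terms of $r$. The case $r=3$ is due to Balogh, Molla and Sharifzadeh~\cite{BMS}. Sun, Wei and Yang~\cite[Theorem~1.3]{SWY} settled the case $r=4$ by combining an almost perfect tiling with lattice-based absorption and a multicoloured regularity lemma. We give a short proof of their theorem, in the following exact form.

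\begin{theorem}[Main theorem]\label{thm:main}
Let $t\in(0,1)$ and $n\in4\N$. Every $n$-vertex weighted complete graph $G$ with
\[
\delta^w(G)>\frac{1+3t}{4}\,n-1
\]
has a $t$-heavy $K_4$-factor.
\end{theorem}

The hypothesis holds whenever $\delta^w(G)\ge(\frac{1+3t}{4}+\mu)n$ with $\mu\ge0$, so Theorem~\ref{thm:main} contains the theorem of~\cite{SWY}. By the construction above, the bound is best possible for every $n\in4\N$ and $t\in(0,1)$.

\vspace{2mm}
\noindent{\bf Related work.}
The idea of contracting the cliques of one factor and finding a second factor in the contracted graph appears in~\cite{BKLY} (Scheme~1 in Section~3.2 of the arXiv version). There the two factors are each required to be heavy, which for $K_4$ gives the constant $\frac{1+t}{2}$. Two rounds of matching also underlie an approximation algorithm, analysed by Ficker, Erlebach, Mihal\'ak and Spieksma~\cite{FEMS}, for partitioning vectors into quadruples of small total cost. Our first step is a standard exchange argument, in the spirit of Lov\'asz's decomposition theorem~\cite{Lovasz}. The new ingredient is Lemma~\ref{lem:pair}, which uses the resulting inequality to control every quadruple at the optimal threshold.

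\vspace{2mm}
\noindent{\bf Notation.}
We write $\N=\{1,2,\dots\}$. The \textit{cost} of an edge $uv$ is $c(uv):=1-w(uv)\ge0$, and we set $c(vv):=0$. For sets $X,Y\subseteq V$, which need not be disjoint, let
\[
c(X,Y):=\sum_{u\in X}\sum_{v\in Y}c(uv).
\]
An edge is identified with the set of its two ends. Thus $c(e,e)=2c(e)$ for every edge $e$, and two disjoint edges $e,f$ span a $K_4$ of total cost $c(e)+c(f)+c(e,f)$.

\subsection{Proof overview}

We first group the vertices into edges, and then group these edges into tetrahedrons.

\vspace{2mm}
\noindent{\bf Matching.}
Take a perfect matching $M$ of minimum total cost. Since no exchange between two of its edges makes it cheaper, $c(e,f)\ge2c(e)$ for all $e,f\in M$.

\vspace{2mm}
\noindent{\bf Pairing.}
Form a graph on $M$ by joining two edges when they span a $t$-heavy $K_4$. If this graph has no perfect matching, then Tutte's theorem gives a set whose removal leaves many components. We take the most expensive remaining member of $M$, and the most expensive one in a different component. The degree condition cannot hold at all four of their ends.

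\vspace{2mm}
\noindent{\bf Organization.}
Section~\ref{sec:main} states these two steps as lemmas, deduces Theorem~\ref{thm:main} and recalls Tutte's theorem. The lemmas are proved in Sections~\ref{sec:match} and~\ref{sec:pair}.

\section{Proof of Theorem~\ref{thm:main} and Preliminaries}\label{sec:main}

\subsection{Proof of Theorem~\ref{thm:main}}

We need just one property of the first matching.

\begin{defn}[Economical matching]
A perfect matching $M$ of a weighted complete graph is \textit{economical} if $c(e,f)\ge2c(e)$ for all $e,f\in M$. (For $f=e$ this always holds, with equality.)
\end{defn}

\begin{lemma}[Matching lemma]\label{lem:match}
Every weighted complete graph of even order has an economical perfect matching.
\end{lemma}

\begin{lemma}[Pairing lemma]\label{lem:pair}
Let $k\in\N$ and $T>0$, and let $M$ be an economical perfect matching of a weighted complete graph $(V,E,w)$ on $4k$ vertices. If $c(e,V)<kT$ for every $e\in M$, then $M$ can be partitioned into $k$ pairs $\{e,f\}$, each satisfying $c(e)+c(f)+c(e,f)<T$.
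\end{lemma}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Write $n=4k$ and $T:=6(1-t)$. A copy of $K_4$ is $t$-heavy exactly when its total cost is less than $T$. Every vertex $v$ satisfies
\[
c(\{v\},V)=n-1-d^w(v)<n-\frac{1+3t}{4}\,n=3(1-t)k=\frac{kT}{2},
\]
so $c(e,V)<kT$ for every edge $e$. Take an economical perfect matching from Lemma~\ref{lem:match} and apply Lemma~\ref{lem:pair} to it. The resulting $k$ pairs of edges span $k$ vertex-disjoint $t$-heavy copies of $K_4$.
\end{proof}

\subsection{Tutte's theorem}

A component of a graph is \textit{odd} if it has an odd number of vertices.

\begin{theorem}[Tutte~\cite{Tutte}]\label{thm:tutte}
If a graph $H$ has no perfect matching, then there is a set $S\subseteq V(H)$ such that $H-S$ has more than $|S|$ odd components.
\end{theorem}

When $H$ has even order, the number of odd components of $H-S$ has the same parity as $|S|$. In that case the set $S$ of Theorem~\ref{thm:tutte} leaves at least $|S|+2$ components.

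\section{Matching the vertices}\label{sec:match}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:match}}]
Let $M$ be a perfect matching of minimum total cost, and let $e=uu'$ and $f=vv'$ be distinct edges of $M$. Replacing $e,f$ by $uv,u'v'$, or by $uv',u'v$, gives another perfect matching. Hence
\[
c(uv)+c(u'v')\ge c(e)+c(f)
\qquad\text{and}\qquad
c(uv')+c(u'v)\ge c(e)+c(f).
\]
Adding these gives $c(e,f)\ge2c(e)+2c(f)\ge2c(e)$.
\end{proof}

\section{Pairing the edges}\label{sec:pair}

\begin{proof}[\textbf{Proof of Lemma~\ref{lem:pair}}]
The $2k$ edges of $M$ partition $V$, and $M$ is economical. So every $e\in M$ satisfies
\begin{equation}\label{eq:row}
kT>c(e,V)=\sum_{f\in M}c(e,f)\ge4k\,c(e).
\end{equation}

Let $H$ be the graph with vertex set $M$ in which distinct $e,f$ are adjacent if $c(e)+c(f)+c(e,f)<T$. We must show that $H$ has a perfect matching, so suppose that it has none. By Theorem~\ref{thm:tutte} and the remark after it, there is a set $S\subseteq M$ such that $H-S$ has at least $|S|+2$ components.

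Choose $a\in M\setminus S$ of maximum cost, and let $A$ be the vertex set of its component in $H-S$. Then choose $b\in M\setminus(S\cup A)$ of maximum cost, and let $B$ be the vertex set of its component. Put
\[
x:=c(a),\qquad y:=c(b),\qquad p:=|M\setminus(S\cup A)|,\qquad q:=|M\setminus(S\cup B)|.
\]
We have $x\ge y$ by the choice of $a$, and $T>4x$ by~\eqref{eq:row}. Therefore
\begin{equation}\label{eq:slopes}
T-x-3y\ \ge\ T-3x-y\ >\ 0.
\end{equation}
Apart from $A$ and $B$, the graph $H-S$ has at least $|S|$ components. Thus $2k\ge|A|+|B|+2|S|$, and
\begin{equation}\label{eq:sizes}
p+q=4k-|A|-|B|-2|S|\ge2k.
\end{equation}

Each of the $p$ members $f$ of $M\setminus(S\cup A)$ is a non-neighbour of $a$ with $c(f)\le y$, so it satisfies $c(a,f)\ge T-x-y$. Each of the other $2k-p$ members $f$ of $M$, including $a$ itself, satisfies $c(a,f)\ge2x$ because $M$ is economical. Hence~\eqref{eq:row} gives $kT>p(T-x-y)+2x(2k-p)$, which rearranges to
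\begin{equation}\label{eq:a}
(k-p)(T-3x-y)>k(x-y).
\end{equation}

Likewise, each of the $q$ members $f$ of $M\setminus(S\cup B)$ is a non-neighbour of $b$ with $c(f)\le x$, so it satisfies $c(b,f)\ge T-x-y$. The other $2k-q$ members satisfy $c(b,f)\ge2y$. Hence $kT>q(T-x-y)+2y(2k-q)$, which rearranges to
\begin{equation}\label{eq:b}
(q-k)(T-x-3y)<k(x-y).
\end{equation}

Since $x\ge y$, inequalities~\eqref{eq:slopes} and~\eqref{eq:a} show that $k-p>0$. By~\eqref{eq:sizes} we also have $q-k\ge k-p$. Using~\eqref{eq:slopes} and~\eqref{eq:a} once more, we obtain
\[
(q-k)(T-x-3y)\ \ge\ (k-p)(T-3x-y)\ >\ k(x-y),
\]
which contradicts~\eqref{eq:b}.
\end{proof}

\section{Concluding remarks}

The proof is constructive: the factor is found by computing one perfect matching of minimum cost in $G$ and one perfect matching in $H$.

The proof of Lemma~\ref{lem:pair} never uses that the members of $M$ have two vertices. It would therefore give Conjecture~\ref{conj} for $r=2s$ if $V$ could always be partitioned into $s$-sets with $c(X,Y)\ge c(X,X)$ for all parts $X,Y$. For $s\ge3$ such a partition need not exist. Indeed, give a small cost $\varepsilon>0$ to the edges at one vertex and cost $0$ to the rest. If $X$ is the part containing that vertex and $Y$ is any other part, then $c(X,X)=2(s-1)\varepsilon>s\varepsilon=c(X,Y)$. Larger even cliques thus need a substitute for Lemma~\ref{lem:match}, and our argument does not settle Conjecture~\ref{conj} for any $r\ge5$.

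\end{document}
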